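\documentclass[12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\al{\alpha}
\def\om{\omega}
\def\vp{\varphi}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\trans{\,{}^t\!}
\def\B{{\cal B}}
\def\C{{\cal C}}
\def\P{{\cal P}}
\def\S{{\cal S}}
\def\T{{\cal T}}
\def\U{{\cal U}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\loc{{\rm loc}}
\def\proof{\noindent{\bf Proof.} }
\def\qed{\hfill Q.E.D.\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Solvability of dissipative operators on the Heisenberg group by
energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
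We give a short proof of D.~M\"uller's reduction theorem for the
left-invariant operators
$$
\sum_{j,k=1}^{2n}a_{jk}V_jV_k+i\al U
$$
on the Heisenberg group, where $(a_{jk})$ is complex symmetric with
non-negative real part. The theorem reduces their local solvability to
that of operators whose Hamiltonian has real spectrum. A commutator
identity and the $L^2$ energy inequality replace the Gaussian semigroup
kernels and the analytic continuation of the original proof. The argument
also shows that M\"uller's hypothesis (R) is unnecessary, and that the
reduced operators can be chosen dissipative.
\end{abstract}

\section{Introduction}\label{introduction}

Let $V=\RR^{2n}$ carry the symplectic form $\sigma(v,w)=\trans vJw$, where
$J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}$. The Heisenberg group $\HH_n$
is $V\times\RR$ with the product
$(v,u)(v',u')=(v+v',u+u'+\frac12\sigma(v,v'))$. Each $w\in V^\CC$ determines
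a left-invariant and a right-invariant vector field,
\begin{equation}\label{fields}
X_w=\partial_w+\tfrac12\sigma(v,w)U,\qquad
X_w^R=\partial_w-\tfrac12\sigma(v,w)U,\qquad U=\partial_u .
\end{equation}
We identify $w$ with $X_w$, so that $[w,w']=\sigma(w,w')U$. The standard
basis of $V$ is written $V_1,\dots,V_{2n}$, or
$X_1,\dots,X_n,Y_1,\dots,Y_n$. A complex symmetric matrix $A=(a_{jk})$ is
determined by its {\it Hamiltonian} $S=-AJ$, and we study
\begin{equation}\label{operator}
L_S=\sum_{j,k=1}^{2n}a_{jk}V_jV_k,\qquad L_{S,\al}=L_S+i\al U,\quad\al\in\CC,
\end{equation}
in the dissipative case $\Re A\ge0$.

Local solvability of these operators was analysed by M\"uller and Ricci
\cite{MR} under the cone condition $|\Im A|\le C\,\Re A$, which goes back
to Sj\"ostrand \cite{Sj}. M\"uller \cite[Theorem 2.1]{M} then showed that,
if $\Re A\ge0$ and a further condition (R) holds, the non-real eigenvalues
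of $S$ can be eliminated from the problem. His proof constructs the
semigroup generated by $L_S$ at each central frequency and extends a Mehler
formula (compare \cite{H3}) to the semi-definite case. It then integrates
the kernels across their singular times, which is where (R) enters. Finally
it continues the result analytically in $\al$, by iterating an integration
by parts due to Beals and Greiner \cite{BG}. We know of no other proof.
(Our references and comparisons are to the preprint \cite{M}; we have not
been able to consult the later article \cite{M2}.)

The proof given here needs none of these steps. Its mechanism is visible
for $L_S=X^2+Y^2$ on $\HH_1$. With $W=X-iY$ one has
$$
WL_{S,\beta}=L_{S,\beta+2}W,\qquad L_{S,\beta}=\overline WW+i(\beta+1)U.
$$
For large $k$, the first identity and the energy inequality bound
$W^k\vp$, at positive central frequencies, in terms of $L_{S,\beta}\vp$.
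The second identity leads from $W^{k+1}\vp$ to $W^k\vp$, unless
$\beta+2k+1=0$. This is the method of concatenations of Treves \cite{T} and
Boutet de Monvel and Treves \cite{BT}. In general, $W$ is replaced by the
spectral subspace $\Lambda$ of $S$ for the upper half plane. The positivity
of $\Lambda$ and the associated normal form are classical in the elliptic
case \cite{Sj}; see \cite{H3}, \cite{HP} for related arguments with
semi-definite forms. Two more standard devices, which can be found in
\cite{M} and \cite{M3}, are to improve estimates by right-invariant
differentiation and to allow the loss of powers of $U$.

What has to be added is a way of descending when $S$ has real eigenvalues.
The remaining part of the operator is then no longer a multiple of $U$, and
it need not be dissipative. We show that it is dissipative {\it modulo
$\Lambda$}, along a suitable real subspace $E\subset V$. A second use of the
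energy inequality, on $E$, then gives the exact range of $\al$.

Section \ref{results} states the results and the two general facts that we
quote. Section \ref{algebra} contains three algebraic lemmas, and Section
\ref{examples} two examples, on which the proofs do not depend. The energy
estimates are derived in Section \ref{energy}, and the theorems follow in
Section \ref{reduction}. We obtain no explicit formula for fundamental
solutions, and we do not revisit the results of \cite{M} on Hamiltonians
with real spectrum.

\section{Statement of the main results}\label{results}

Let $Q(x,y)=\sigma(x,Sy)$. This bilinear form on $V^\CC$ is symmetric, and
\begin{equation}\label{Q}
Q(x):=Q(x,x)=\sum_{j,k}a_{jk}\,\sigma(V_j,x)\sigma(V_k,x).
\end{equation}
Thus $\Re A\ge0$ means that $\Re Q\ge0$ on $V$. Orthogonality, denoted by
$\perp$, always refers to $\sigma$. As $S$ is skew for $\sigma$, its
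generalized eigenspaces for $\tau$ and $\tau'$ are orthogonal unless
$\tau+\tau'=0$. In particular, its spectrum is symmetric about $0$,
multiplicities included.

Let $\om_1,\dots,\om_{n_1}$ be the eigenvalues in the open upper half plane,
repeated according to multiplicity, and put
$$
\nu_j=\Im\om_j,\qquad \nu=\sum_j\nu_j,\qquad \nu_{\min}=\min_j\nu_j .
$$
Let $\Lambda$ be the sum of the generalized eigenspaces for the $\om_j$, and
$V_r$ the sum of those for real eigenvalues. Then
$\Lambda^\perp=\Lambda\oplus V_r$. Let $S_r$ equal $S$ on $V_r$ and $0$ on
$V_r^\perp$.

\begin{theorem}\label{main}
Let $\Re A\ge0$ and $\nu>0$.
\begin{enumerate}
\item[(i)] If $|\Re\al|<\nu$, then $L_{S,\al}$ has a tempered fundamental
solution, and is therefore locally solvable.
\item[(ii)] Let $|\Re\al|<M$. Suppose that the operators
$$
L_{S_r}+i\Big(\al\pm\sum_j(2k_j+1)i\om_j\Big)U
$$
are locally solvable for all $k\in\NN^{n_1}$ with $\sum_j(2k_j+1)\nu_j<M$.
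Then $L_{S,\al}$ is locally solvable.
\end{enumerate}
\end{theorem}

Here $0\in\NN$. This is \cite[Theorem 2.1]{M} without the hypothesis (R)
made there. That hypothesis asks that, for each real $\tau\ne0$, the sum of
the generalized eigenspaces for $\pm\tau$ be stable under conjugation.

At no extra cost, $V_r$ can be replaced by any complex subspace $G$ with
$\Lambda^\perp=\Lambda\oplus G$. Since $\Lambda$ is the radical of $\sigma$
on $\Lambda^\perp$, such a $G$ is symplectic. Let $p$ be the projection onto
$G$ along $G^\perp$, and put $S_G=pSp$. The associated quadratic form is
$Q(px)$, so that
\begin{equation}\label{LG}
L_{S_G}=\sum_{j,k}a_{jk}(pV_j)(pV_k).
\end{equation}
We have $S_{V_r}=S_r$. Every $S_G$ has real spectrum, because $S_G|_G$
represents the map induced by $S$ on $\Lambda^\perp/\Lambda\cong V_r$.

\begin{theorem}\label{general}
Let $\Re A\ge0$, $\nu>0$, $\Re\al\ge0$ and $\Lambda^\perp=\Lambda\oplus G$.
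Then $L_{S,\al}$ is locally solvable if $L_{S_G,\beta}$ is locally solvable
for all
$$
\beta=\al+\sum_j(2k_j+1)i\om_j\quad\text{with } k\in\NN^{n_1},\quad
\sum_j(2k_j+1)\nu_j\le\Re\al .
$$
\end{theorem}

By Lemma \ref{real} below one can always choose $p$ real, and then $L_{S_G}$
is dissipative.

The sign of $\Re\al$ is immaterial. The automorphism
$\theta(x,y,u)=(x,-y,-u)$ transforms $L_{S,\al}$ into $L_{S',-\al}$, where
$A'=\theta A\theta$ and $S'=-\theta S\theta$. Here $\Re A'\ge0$, the $\om_j$
are unchanged, and $L_{S_r,\beta}$ is transformed into $L_{S'_r,-\beta}$.
Hence Theorem \ref{main}(ii) follows from Theorem \ref{general} with
$G=V_r$.

Apart from textbook analysis, the proofs use only the following two facts.
We write $\|\cdot\|_{(k)}$ for the Sobolev norm of order $k$ and $\trans P$
for the formal transpose of $P$.

\begin{enumerate}
\item[(A)] A differential operator $P$ with smooth coefficients is locally
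solvable at $0$ if and only if there are a neighborhood $\Omega$ of $0$ and
constants $k\in\NN$, $C$ such that
$\|\vp\|_{(-k)}\le C\|\trans P\vp\|_{(k)}$ for all
$\vp\in C_0^\infty(\Omega)$. See \cite[Lemma 6.1.2]{H2} or
\cite[Section 2]{M3}.
\item[(B)] A non-zero differential operator with constant coefficients maps
$\S'(\RR^d)$ onto itself \cite{H1}.
\end{enumerate}

\noindent Fact (B) serves only to obtain the tempered fundamental solution.
All assertions on local solvability follow from Theorem \ref{general}, whose
proof does not use it.

\section{On the algebra of $S$ and $L_S$}\label{algebra}

From now on $\Re A\ge0$ and $\nu>0$. Fix a basis $W_1,\dots,W_{n_1}$ of
$\Lambda$ in which $W_j$ is a generalized eigenvector for $\om_j$. Put
$$
\gamma=-i\sum_j\om_j,\qquad\text{so that }\ \Re\gamma=\nu .
$$

\begin{lemma}\label{normal}
If $\Lambda^\perp=\Lambda\oplus G$, there are $Z_j\in V^\CC$ such that
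$$
L_S=L_{S_G}+i\gamma U+\sum_jZ_jW_j .
$$
\end{lemma}

\proof Note that $p\Lambda=0$, and that $Q(\Lambda^\perp,\Lambda)=0$ because
$S\Lambda\subset\Lambda$. So $Q(x)=Q(px)$ on $\Lambda^\perp$, which is the
common zero set of the linear forms $\sigma(W_j,\cdot)$. Hence, for suitable
$Z_j$,
\begin{equation}\label{divide}
Q(x)-Q(px)=\sum_j\sigma(Z_j,x)\sigma(W_j,x).
\end{equation}
By \eqref{Q}, the linear map $Q\mapsto L_S$ sends
$\sigma(a,\cdot)\sigma(b,\cdot)$ to $\frac12(ab+ba)$. Therefore
$$
L_S-L_{S_G}=\sum_jZ_jW_j+\frac12\sum_j\sigma(W_j,Z_j)\,U .
$$
Polarizing \eqref{divide} gives $Sw=\frac12\sum_j\sigma(w,Z_j)W_j$ for
$w\in\Lambda$. The coefficient of $U$ is thus the trace of $S|_\Lambda$,
which is $i\gamma$.
\qed

\begin{lemma}\label{real}
There is a real subspace $E\subset V$ with
$\Lambda^\perp=\Lambda\oplus E^\CC$.
\end{lemma}

\proof A vector $z$ lies in $\Lambda$ exactly when $z_t:=e^{itS}z\to0$ as
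$t\to+\infty$. Suppose that $z\in\Lambda$ and $\overline z\in\Lambda^\perp$.
Then $\sigma(\overline{z_t},z_t)$ vanishes at $t=0$ and at $t=+\infty$, while
$$
\frac1{2i}\frac d{dt}\sigma(\overline{z_t},z_t)=\Re Q(\overline{z_t},z_t)\ge0 .
$$
So the right-hand side vanishes for $t\ge0$. As $\Re Q$ is semi-definite,
this means $(S+\overline S)z_t=0$. Consequently
$\frac d{dt}\overline{z_t}=-i\overline S\,\overline{z_t}=iS\overline{z_t}$.
Thus $e^{itS}\overline z=\overline{z_t}\to0$, and $\overline z\in\Lambda$.

This proves $(\Lambda+\overline\Lambda)\cap\Lambda^\perp=\Lambda$. Passing to
orthogonal spaces, we get
$(\Lambda+\overline\Lambda)^\perp+\Lambda=\Lambda^\perp$. The first summand
is spanned by real vectors, and among these we select a basis of a
complement of $\Lambda$.
\qed

Let $\U$ be the algebra of left-invariant differential operators. For
$w\in V^\CC$,
$$
[w,L_S]=2\sum_{j,k}a_{jk}\sigma(w,V_k)V_jU=2(Sw)U .
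$$
Since $V^\CC$ generates $\U$, and $U$ is central and not a zero divisor,
there is a derivation $D$ of $\U$ such that
\begin{equation}\label{D}
[T,L_S]=iU\,D(T)\quad(T\in\U),\qquad D(w)=-2iSw\quad(w\in V^\CC).
\end{equation}
Let $\P\subset\B$ be the unital subalgebras generated by $\Lambda$ and by
$\Lambda^\perp$. Both are $D$-invariant. For $\la\in\CC$, let $\B_\la$
consist of those $T\in\B$ that are annihilated by some power of $D-\la$, and
put $\P_\la=\P\cap\B_\la$. By Leibniz' rule and \eqref{D},
\begin{equation}\label{grading}
\B_\la\B_{\la'}\subset\B_{\la+\la'},\qquad 1\in\P_0,\qquad
W_j\in\P_{-2i\om_j},\qquad \Lambda^\perp\subset\sum_{\Re\la\ge0}\B_\la .
\end{equation}
Thus multiplication by $W_j$ raises $\Re\la$ by $2\nu_j\ge2\nu_{\min}$, and
multiplication by $\Lambda^\perp$ does not lower it. Since $\P$ is spanned
by the monomials in the $W_j$, we have $\P_\la=0$ unless
$\la=-2i\sum_jk_j\om_j$ for some $k\in\NN^{n_1}$.

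Now fix $\al$. The operator for which we need a priori estimates is
$$
L:=\trans L_{S,\al}=L_{S,-\al}.
$$
Call a linear subspace $\C\subset\U$ {\it saturated} if it contains $\U L$,
and if $T\in\C$ is equivalent to $UT\in\C$. Say that $P\in\U$ {\it cancels}
in $\C$ if $PT\in\C$ implies $T\in\C$. In the applications, $\C$ will
consist of those $T$ for which $T\vp$ can be estimated by $L\vp$.

\begin{lemma}\label{step}
Let $\C$ be saturated, and let $\T$ be $\B_\la$ or $\P_\la$. Suppose that
$L_{S,\la-\al}=P+R$, where $P$ cancels in $\C$ and $R\T\subset\C$. Then
$\T\subset\C$.
\end{lemma}

\proof For $T\in\T$ put $T'=D(T)-\la T\in\T$. By \eqref{D},
$$
PT=TL-RT-iUT' .
$$
So $T'\in\C$ implies $T\in\C$. Now use induction on the least power of
$D-\la$ that annihilates $T$.
\qed

\section{Examples}\label{examples}

\begin{example}{\rm
Let $L_S=X_1^2+Y_1^2+i(X_2^2+Y_2^2)$ on $\HH_2$. Here $\nu=1$, and $\Lambda$
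is spanned by $X_1-iY_1$. For $\chi\in C_0^\infty(0,\infty)$, the Schwartz
function $\int\chi(\mu)e^{i\mu u-\mu|v|^2/4}d\mu$ is annihilated by both
$X_j-iY_j$, and hence by $L_{S,-1-i}$. A homogeneous left-invariant operator
whose transpose annihilates a non-zero Schwartz function is not locally
solvable \cite{CR}. So $L_{S,1+i}$ is not locally solvable, and the strip in
Theorem \ref{main}(i) cannot be closed. The example also shows that the
application of the reduction theorem in \cite[Theorem 2.7(i)]{M} needs an
exception, corresponding to case (iii) of \cite[Theorem 2.5]{M}.}
\end{example}

\begin{example}{\rm
Condition (R) fails for the following operator on $\HH_3$
\cite[Example 2.3]{M}:
$$
L_S=(Y_1+X_3)^2+Y_3^2+2i(X_1Y_2-X_2Y_1-Y_2Y_3).
$$
No $L_{S_r,\beta}$ is locally solvable, and the case $|\Re\al|\ge1$ is left
open in \cite{M}. The non-real eigenvalues are $\pm i$, and $\Lambda$ is
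spanned by $X_3-Y_2-iY_3$. We may take for $G$ the span of $X_1$,
$X_2'=X_2-Y_3$, $Y_1$, $Y_2$. Then $pX_2=X_2'$, $pX_3=Y_2$ and $pY_3=0$, so
$$
L_{S_G}=(Y_1+Y_2)^2+2i(X_1Y_2-X_2'Y_1).
$$
These fields generate a copy of $\HH_2$, on which $L_{S_G,\beta}$ is locally
solvable for every $\beta$ by \cite[Proposition 7.3]{M} (with $m=c_2=1$,
$c_1=0$). Integrating the estimate (A) over left cosets gives the same on
$\HH_3$. Theorem \ref{general} now applies for $\Re\al\ge0$. Changing the
signs of $X_1,Y_2,Y_3,U$ is an automorphism that preserves $L_S$. Hence
$L_{S,\al}$ is locally solvable for every $\al\in\CC$.}
\end{example}

\section{Energy estimates on subspaces of $V$}\label{energy}

For $\vp\in\S=\S(\HH_n)$ put $\vp^\mu(v)=\int\vp(v,u)e^{-i\mu u}du$. On
$\vp^\mu$, the fields \eqref{fields} act with $U$ replaced by $i\mu$. For a
real subspace $F\subset V$ define a continuous seminorm on $\S$ by
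$$
\|\vp\|_F^2=\int_0^\infty\!\int_F|\vp^\mu(v)|^2\,dv\,d\mu .
$$
If $F=0$, the inner integral means evaluation at $0$. Let $\C_F$ be the set
of $T\in\U$ for which there are $a\in\NN$ and a continuous seminorm $N$ on
$\S$ such that
\begin{equation}\label{CF}
\|U^aT\vp\|_F\le N(L\vp)\qquad\forall\vp\in\S .
\end{equation}
A right-invariant differential operator $\rho$ commutes with $\U$ and is
continuous on $\S$. Applying \eqref{CF} to $\rho\vp$, we see that, for
another seminorm $N_\rho$,
\begin{equation}\label{right}
\|\rho\,U^aT\vp\|_F\le N_\rho(L\vp).
\end{equation}
In particular $a$ may always be increased, and $\C_F$ is a saturated linear
space.

\begin{lemma}\label{rules}
\begin{enumerate}
\item[(a)] If $F'\subset F$, then $\C_F\subset\C_{F'}$.
\item[(b)] If $Z\in V^\CC$ is orthogonal to $F$, then $Z\C_F\subset\C_F$.
\item[(c)] If $e_1,\dots,e_{2n}\in F$ and $\Re\beta>0$, then
$P=\sum a_{jk}e_je_k+i\beta U$ cancels in $\C_F$.
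\end{enumerate}
\end{lemma}

\proof (a) We may assume $F=F'\oplus\RR w$. For $v\in F'$, apply
$|h(0)|^2\le\int(|h|^2+|h'|^2)\,dt$ to
$h(t)=e^{-i\mu t\sigma(v,w)/2}\vp^\mu(v+tw)$. Integration in $v$ and $\mu$
gives
$$
\|\vp\|_{F'}\le C\big(\|\vp\|_F+\|X_w^R\vp\|_F\big),
$$
and the claim follows from \eqref{right}.

(b) By \eqref{fields}, $X_Z$ and $X_Z^R$ agree at the points of
$F\times\RR$. So \eqref{right} applies again.

(c) Fix $\mu>0$. The operators $e_j^\mu=\partial_{e_j}+\frac{i\mu}2\sigma(v,e_j)$
are tangent to $F$ and skew-symmetric in $L^2(F)$. For $\psi\in\S$ we
therefore have, with inner products in $L^2(F)$,
$$
-\Re\big((P\psi)^\mu,\psi^\mu\big)
=\sum_{j,k}(\Re a_{jk})(e_k^\mu\psi^\mu,e_j^\mu\psi^\mu)
+\mu\,\Re\beta\,\|\psi^\mu\|^2\ge\mu\,\Re\beta\,\|\psi^\mu\|^2 .
$$
Hence $\mu\,\Re\beta\,\|\psi^\mu\|\le\|(P\psi)^\mu\|$, and so
$\Re\beta\,\|U\psi\|_F\le\|P\psi\|_F$. Take $\psi=U^aT\vp$.
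\qed

\begin{proposition}\label{descent}
Let $E$ be as in Lemma \ref{real}. If $\nu+\Re\la>\Re\al$, then
$\B_\la\subset\C_E$.
\end{proposition}

\proof We show by downward induction on $\ell\in\NN$ that
\begin{equation}\label{induction}
\B_\la\subset\C_E\quad\text{whenever}\quad
\nu+\Re\la>\Re\al+2\ell\nu_{\min}.
\end{equation}
If $2\ell\nu_{\min}\ge\nu$, then $\Re(\la-\al)>0$, so that $L_{S,\la-\al}$
cancels in $\C_V$ by Lemma \ref{rules}(c). Lemma \ref{step}, with $R=0$,
gives $\B_\la\subset\C_V\subset\C_E$.

Assume \eqref{induction} for $\ell+1$, and let $\la$ satisfy the condition
for $\ell$. Lemma \ref{normal}, with $G=E^\CC$, gives $L_{S,\la-\al}=P+R$,
where
\begin{equation}\label{PR}
P=L_{S_G,\gamma+\la-\al},\qquad R=\sum_jZ_jW_j .
\end{equation}
Since $pV_j\in E$ and $\Re(\gamma+\la-\al)>0$, the operator $P$ cancels in
$\C_E$, by \eqref{LG} and Lemma \ref{rules}(c). For $T\in\B_\la$ write
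$$
Z_jW_jT=(pZ_j)W_jT+(Z_j-pZ_j)W_jT .
$$
As $pZ_j\in\Lambda^\perp$, both $W_jT$ and $(pZ_j)W_jT$ lie in $\C_E$, by
\eqref{grading} and the induction hypothesis. As $Z_j-pZ_j$ is orthogonal to
$E$, the last term lies in $\C_E$ by Lemma \ref{rules}(b). Thus
$R\B_\la\subset\C_E$, and Lemma \ref{step} gives $\B_\la\subset\C_E$.
\qed

\begin{corollary}\label{point}
Let $-\nu<\Re\al<\nu+\Re\la$ and $T\in\B_\la$. There are $a\in\NN$ and a
continuous seminorm $N$ on $\S$ such that
\begin{equation}\label{pointwise}
|U^aT\vp(0)|\le N(L\vp)\qquad\forall\vp\in\S .
\end{equation}
\end{corollary}

\proof We have $T\in\C_E\subset\C_0$. So, for all large $a$, the function
$\psi=U^aT\vp$ satisfies an estimate
\begin{equation}\label{half}
\int_0^\infty(1+\mu^2)|\psi^\mu(0)|^2d\mu\le N(L\vp)^2 .
\end{equation}
The automorphism $\theta$ replaces $(S,\al)$ by $(S',-\al)$ and reverses the
sign of $\mu$. Since $\nu>-\Re\al$, Proposition \ref{descent} with $\la=0$
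shows that the space $\C_0$ of $(S',-\al)$ contains $1$. By Lemma
\ref{rules}(b) that space is a left ideal, so it is all of $\U$. Hence
\eqref{half} also holds for the integral over $\mu<0$, if $a$ is large.
Fourier inversion and the Cauchy--Schwarz inequality give
\eqref{pointwise}.
\qed

\section{Reduction to the case of real spectrum}\label{reduction}

\noindent{\bf Proof of Theorem \ref{main}(i).}
Corollary \ref{point} applies to $T=1$. By the Hahn--Banach theorem, the
functional $L\vp\mapsto U^a\vp(0)$ extends to a tempered distribution.
This means that $U^a\delta_0\in L_{S,\al}\S'$.

It remains to remove the factors $U$ one at a time. Let $g,K\in\S'$ satisfy
$Ug=L_{S,\al}K$. By (B), $K=UK_1$ with $K_1\in\S'$. Then $g-L_{S,\al}K_1$ is
a tempered distribution independent of $u$. On such distributions
$L_{S,\al}$ acts as $\sum a_{jk}\partial_{v_j}\partial_{v_k}$, which is not
zero because $\nu>0$. By (B) again, $g-L_{S,\al}K_1\in L_{S,\al}\S'$, and so
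$g\in L_{S,\al}\S'$. After $a$ steps we obtain $\delta_0\in L_{S,\al}\S'$.
\qed

\noindent{\bf Proof of Theorem \ref{general}.}
Let $\C_\loc$ be the linear space of all $T\in\U$ such that, for some
bounded neighborhood $\Omega$ of $0$ and some $m\in\NN$ and $C$,
\begin{equation}\label{local}
\|T\vp\|_{(-m)}\le C\|L\vp\|_{(m)}\qquad\forall\vp\in C_0^\infty(\Omega).
\end{equation}
By (A), we have to show that $1\in\C_\loc$.

Every coordinate derivative is a combination of right-invariant operators
$\rho$ with polynomial coefficients. Applying \eqref{local} to the functions
$\rho\vp$, we find for every $s$ some $s'$ with
$\|T\vp\|_{(s)}\le C_s\|L\vp\|_{(s')}$ on $C_0^\infty(\Omega)$. Therefore
$\C_\loc$ is a left ideal. Moreover, $P\in\U$ cancels in $\C_\loc$ whenever
$\trans P$ is locally solvable. Indeed, if $PT\in\C_\loc$ and $\vp$ is
supported near $0$, then (A) gives, for suitable $s,s'$,
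$$
\|T\vp\|_{(-s)}\le C\|PT\vp\|_{(s)}\le C'\|L\vp\|_{(s')} .
$$
In particular $U$ cancels, and $\C_\loc$ is saturated.

If $T$ satisfies \eqref{pointwise}, then left translation and Sobolev's
inequality give $\sup|U^aT\vp|\le C\|L\vp\|_{(m)}$ on $C_0^\infty(\Omega)$,
for some $m$. So $T\in\C_\loc$. By Corollary \ref{point},
\begin{equation}\label{high}
\P_\la\subset\C_\loc\quad\text{if}\quad\nu+\Re\la>\Re\al .
\end{equation}

Only finitely many $\la$ with $\P_\la\ne0$ remain, namely
$$
\la=-2i\sum_jk_j\om_j\quad\text{with}\quad\sum_j(2k_j+1)\nu_j\le\Re\al .
$$
We treat them in order of decreasing real part. Write $L_{S,\la-\al}=P+R$ as
in \eqref{PR}, now with the given space $G$. Then
$$
\trans P=L_{S_G,\beta},\qquad
\beta=\al-\gamma-\la=\al+\sum_j(2k_j+1)i\om_j .
$$
This operator is locally solvable by hypothesis, so $P$ cancels in
$\C_\loc$. Next, $W_j\P_\la\subset\P_{\la-2i\om_j}$, and this space lies in
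$\C_\loc$, by \eqref{high} or by an earlier step. Since $\C_\loc$ is a left
ideal, $R\P_\la\subset\C_\loc$. Lemma \ref{step} yields
$\P_\la\subset\C_\loc$.

Hence $1\in\P_0\subset\C_\loc$. This proves Theorem \ref{general}, and with
it Theorem \ref{main}(ii).
\qed

\end{document}
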